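\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\Csp}{C_{\textnormal{Sp}}}
\newcommand{\Ceo}{C_{\textnormal{0-u}}}
\newcommand{\Pc}{P_{\textnormal{c}}}

\begin{document}

\title{A Counting Proof That the Zero-Undetected-Error Capacity Approaches
the Sperner Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bunte, Lapidoth, and Samorodnitsky bounded the zero-undetected-error capacity
of a low-noise channel in terms of its Sperner capacity, thereby settling a
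conjecture of Ahlswede, Cai, and Zhang. We obtain their bound from the
definitions by a short counting argument. The same argument gives a sharper
bound, which is linear in the noise level and does not involve the output
alphabet.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\IEEEPARstart{A}{decoder} that may erase but must never err can name a message
only after the channel output has ruled out all the others. The
zero-undetected-error (z.u.e.) capacity measures how fast one can communicate
with such a decoder while keeping erasures rare. This paper concerns its
behavior on channels that seldom alter their input.

Consider a discrete memoryless channel (DMC) $W$ with finite input
alphabet~$\set{X}$ and finite output alphabet~$\set{Y}$. We write $x^{(j)}$ for
the $j$-th component of a sequence $\bfx$, so that
\begin{equation}
\label{eq:product}
W^n(\bfy|\bfx)=\prod_{j=1}^n W(y^{(j)}|x^{(j)}).
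\end{equation}
A code of blocklength $n$ is a list $\bfx_1,\ldots,\bfx_M\in\set{X}^n$, and its
rate is $n^{-1}\log M$, with logarithms taken to the base~$e$. On
observing~$\bfy$, the z.u.e.\ decoder declares the message~$m$ if
\begin{equation}
\label{eq:decoder}
W^n(\bfy|\bfx_m)>0\ \text{ and }\ W^n(\bfy|\bfx_{m'})=0
\text{ for all $m'\neq m$.}
\end{equation}
If no message qualifies, it erases. Let $\Pc$ be the probability that it
declares the transmitted message when the messages are equally likely. The
z.u.e.\ capacity $\Ceo$ is the supremum of all $R$ for which there are codes of
rate at least $R$ with $\Pc\to1$ as $n\to\infty$
\cite{csiszar1995,ahlswede1996}. (Discarding the worse half of the messages
shows that a maximal erasure probability criterion leads to the same number.)

For $0\leq\varepsilon<1$, we call $W$ an $\varepsilon$-noise channel if
$\set{X}\subseteq\set{Y}$ and
\begin{equation}
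\label{eq:low_noise}
W(x|x)\geq1-\varepsilon,\quad x\in\set{X}.
\end{equation}
A code for such a channel is a Sperner code if
\begin{equation}
\label{eq:sperner_code}
W^n(\bfx_m|\bfx_{m'})=0\quad\text{for all $m\neq m'$.}
\end{equation}
The Sperner capacity $\Csp$ is the supremum of the rates of the Sperner codes
of all blocklengths. Thus, by definition, every Sperner code satisfies
\begin{equation}
\label{eq:sperner_size}
M\leq e^{n\Csp}.
\end{equation}
Whether \eqref{eq:sperner_code} holds is determined by the support of $W$,
i.e., by the set of pairs $(x,y)$ with $W(y|x)>0$. Hence the support also
determines $\Csp$.

Ahlswede, Cai, and Zhang \cite[Theorem~2]{ahlswede1996} showed that, for a
fixed support,
\begin{equation}
\label{eq:acz}
\varliminf_{\varepsilon\to0}\Ceo\geq\Csp.
\end{equation}
Their conjecture that $\Csp$ is the limit was confirmed by Bunte, Lapidoth, and
Samorodnitsky \cite[Theorem~I.1]{bunte2014}, whose main result is that every
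$\varepsilon$-noise channel satisfies
\begin{equation}
\label{eq:bls}
\Ceo\leq\log\bigl(e^{\Csp}+\varepsilon\card{\set{X}}(\card{\set{Y}}-1)\bigr).
\end{equation}
We give a short proof of the following stronger statement.
\begin{theorem}
\label{thm:upper}
If $W$ is an $\varepsilon$-noise channel, then
\begin{equation}
\label{eq:upper}
\Ceo\leq(1-\varepsilon)\Csp+\varepsilon\log\card{\set{X}}.
\end{equation}
Moreover, at every rate exceeding the right-hand side (RHS) of
\eqref{eq:upper}, the probability of erasure tends to one as $n\to\infty$.
\end{theorem}
To recover \eqref{eq:bls}, apply the concavity of the logarithm to
\eqref{eq:upper}:
\begin{equation}
\label{eq:concave}
\Ceo\leq\log\bigl((1-\varepsilon)e^{\Csp}+\varepsilon\card{\set{X}}\bigr).
\end{equation}
This implies \eqref{eq:bls} when $\card{\set{Y}}\geq2$, and when
$\card{\set{Y}}=1$ both sides of \eqref{eq:bls} are zero.

The RHS of \eqref{eq:upper} depends only on $\varepsilon$ and the support, and
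\eqref{eq:acz} holds uniformly over the channels of a given support (see the
Appendix). We therefore also recover the limit theorem:
\begin{theorem}[{\cite[Theorem~I.2]{bunte2014}}]
\label{thm:limit}
Uniformly over the $\varepsilon$-noise channels of any given support,
\begin{equation}
\lim_{\varepsilon\to0}\Ceo=\Csp.
\end{equation}
\end{theorem}

The idea behind Theorem~\ref{thm:upper} is to fix the noise and count the
messages that survive it. If the noise alters nothing, then the codewords that
are decoded form a Sperner code. If it strikes in $k$ positions, then the same
is true of any decoded codewords that agree in those positions, because the
outputs there cannot tell them apart. We carry out this count in
Section~\ref{sec:count} and average it over the noise in
Section~\ref{sec:proof}. These two sections contain the whole proof of
Theorem~\ref{thm:upper}; they use only the definitions above and the weak law
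of large numbers.

\section{Background}
\label{sec:background}
We recall the results closest to ours and indicate what we borrow from them.
Forney \cite{forney1968} showed that, for every DMC and every input
distribution $P$,
\begin{equation}
\label{eq:forney}
\Ceo\geq\mathbb{E}\biggl[\log\frac{1}{P(\set{X}(Y))}\biggr],
\end{equation}
where $Y$ is the output when the input is drawn from $P$, and where
$\set{X}(y)=\{x\in\set{X}:W(y|x)>0\}$. Multi-letter characterizations of $\Ceo$
appear in \cite{csiszar1995,ahlswede1996}. Since z.u.e.\ decoding is an instance
of mismatched decoding \cite{csiszar1995}, the single-letter upper bounds of
\cite{kangarshahi2020,somekh2020} apply to it. Those bounds are expressed
through mutual information rather than Sperner capacity.

Bunte, Lapidoth, and Samorodnitsky determined the low-noise limit first for the
cyclic triangle \cite{bunte2013} and then in general \cite{bunte2014}. Their
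proof of \eqref{eq:bls} is the only earlier one we know. It rests on three
auxiliary theorems:
\begin{enumerate}
\item the multi-letter form of \eqref{eq:forney}, restricted to input
distributions that are uniform on a subset, converges to $\Ceo$
\cite[Section~III]{bunte2014};
\item a directed graph with in-degrees $d(v)$ has an induced acyclic subgraph
on at least $\sum_v 1/(1+d(v))$ vertices \cite[Section~IV]{bunte2014};
\item the largest induced acyclic subgraphs of the powers of a directed graph
grow at the same exponential rate as the largest independent sets
\cite[Section~IV]{bunte2014}.
\end{enumerate}
We need none of the three. The first, followed by Jensen's inequality, leads to
a sum to which outputs compatible with several codewords also contribute, and
the other two serve to bound that sum. Such outputs contribute nothing to
$\Pc$. By bounding $\Pc$ itself we arrive at Sperner codes directly.

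Two ideas of \cite{bunte2014} do reappear here. One is the observation, offered
in its introduction as motivation, that a maximal erasure probability below
$(1-\varepsilon)^n$ forces \eqref{eq:sperner_code}. This is essentially the case
$k=0$ of Proposition~\ref{prop:count} below. The other is to sort codewords by
their symbols in the $k$ noisy positions at the cost of a factor
$\card{\set{X}}^k$, which is done for acyclic subgraphs in
\cite[Section~V]{bunte2014}. Writing a channel's output as a function of its
input and of independent noise, as we do next, is a standard device; see, e.g.,
\cite[Appendix~B]{elgamal2011}.

\section{A Bound for Fixed Noise}
\label{sec:count}
Let $W$ be an $\varepsilon$-noise channel. For each $x\in\set{X}$, cut $[0,1)$
into consecutive half-open intervals of lengths $W(y|x)$, $y\in\set{Y}$,
beginning with the one for $y=x$. Let $f(x,z)$ be the symbol $y$ whose interval
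contains $z$. If $\bfZ$ is uniform on $[0,1)^n$ and independent of the message,
then
\begin{equation}
\label{eq:noise}
Y^{(j)}=f(x^{(j)},Z^{(j)}),\quad 1\leq j\leq n,
\end{equation}
realizes the channel $W^n$. Call position $j$ \emph{noisy} if
$Z^{(j)}\geq1-\varepsilon$. By \eqref{eq:low_noise}, the output equals the input
in every position that is not noisy, whichever codeword is sent.

Given a code $\bfx_1,\ldots,\bfx_M$, let $D(\bfz)$ be the set of messages $m$
such that the decoder declares $m$ when $m$ is sent and $\bfZ=\bfz$.
\begin{proposition}
\label{prop:count}
If $\bfz$ has $k$ noisy positions, then
\begin{equation}
\label{eq:count}
\card{D(\bfz)}\leq\card{\set{X}}^k e^{(n-k)\Csp}.
\end{equation}
\end{proposition}
\begin{proof}
Split $D(\bfz)$ into at most $\card{\set{X}}^k$ classes according to the
codeword symbols in the noisy positions. Let $m\neq m'$ belong to the same
class, and let $\bfy$ be the output produced by $\bfx_m$ and $\bfz$. Since
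$\bfy$ is decoded as $m$, \eqref{eq:product} and \eqref{eq:decoder} provide a
position $j$ with
\begin{equation}
\label{eq:witness}
W(y^{(j)}|x_{m'}^{(j)})=0<W(y^{(j)}|x_m^{(j)}).
\end{equation}
The two codewords thus differ in position $j$, so $j$ is not noisy. Hence
$y^{(j)}=x_m^{(j)}$, and \eqref{eq:witness} gives
\begin{equation}
W(x_m^{(j)}|x_{m'}^{(j)})=0.
\end{equation}
As this applies to every ordered pair of distinct messages in the class,
deleting the noisy positions from its codewords leaves a Sperner code of
blocklength $n-k$. By \eqref{eq:sperner_size}, the class has at most
$e^{(n-k)\Csp}$ members. (If $k=n$, then no such $j$ can exist, and the class
has at most one member.)
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:proof}
Denote the RHS of \eqref{eq:upper} by $R^*$. The number $K$ of noisy positions
is binomial with parameters $n$ and $\varepsilon$, so
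\begin{equation}
T_n=\Bigl(1-\frac{K}{n}\Bigr)\Csp+\frac{K}{n}\log\card{\set{X}}
\end{equation}
converges to $R^*$ in probability. For every $\delta>0$ and every
blocklength-$n$ code of rate at least $R^*+2\delta$,
\begin{align}
\Pc&=\mathbb{E}\bigl[\card{D(\bfZ)}/M\bigr]\label{eq:step1}\\
&\leq\mathbb{E}\bigl[\min\{1,e^{n(T_n-R^*-2\delta)}\}\bigr]\label{eq:step2}\\
&\leq\Pr(T_n>R^*+\delta)+e^{-n\delta},\label{eq:step3}
\end{align}
where \eqref{eq:step1} holds because the message is uniform and independent of
$\bfZ$; where \eqref{eq:step2} combines $\card{D(\bfZ)}\leq M$ with
Proposition~\ref{prop:count}; and where \eqref{eq:step3} is obtained by
distinguishing whether or not $T_n$ exceeds $R^*+\delta$. Both terms in
\eqref{eq:step3} tend to zero as $n\to\infty$. Since $\delta>0$ is arbitrary,
both assertions of the theorem follow.\qed

\section{Concluding Remarks}
\label{sec:remarks}
\begin{enumerate}
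\item For \eqref{eq:bls} alone, even the law of large numbers can be avoided.
Taking expectations in \eqref{eq:count} and using the binomial theorem shows
that every code of blocklength $n$ satisfies
\begin{equation}
M\Pc\leq\bigl((1-\varepsilon)e^{\Csp}+\varepsilon\card{\set{X}}\bigr)^n,
\end{equation}
which gives \eqref{eq:concave}.

\item For all positive integers $a,b$ and all $\varepsilon\in(0,1)$, the RHS of
\eqref{eq:upper} is the supremum of $\Ceo$ over the $\varepsilon$-noise channels
with $\card{\set{X}}=ab$ and $\Csp=\log a$.

To see this, divide $\set{X}$ into $a$ groups of $b$ symbols, and let $\set{Y}$
consist of $\set{X}$ and a new symbol $x^*$ for each $x\in\set{X}$. Fix
$0<\eta<\varepsilon$. On input $x$, the channel outputs $x$ with probability
$1-\varepsilon$, a uniformly drawn member of the group of $x$ with probability
$\eta$, and $x^*$ with probability $\varepsilon-\eta$. A code is then a Sperner
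code exactly when its codewords have distinct sequences of groups, so
$\Csp=\log a$. For uniform $P$, the value of $P(\set{X}(y))$ is $1/a$ if
$y\in\set{X}$ and $1/(ab)$ otherwise. Thus \eqref{eq:forney} yields
\begin{equation}
\label{eq:example}
\Ceo\geq\log a+(\varepsilon-\eta)\log b,
\end{equation}
and this lower bound tends to the RHS of \eqref{eq:upper} as $\eta\to0$.
Choosing $\eta=\varepsilon/2$ and $b\geq2$ shows in addition that $\Ceo$ can
exceed $\Csp$ by a constant multiple of $\varepsilon$ while the support stays
fixed.

\item Individual channels may admit better bounds. For the cyclic triangle,
where $\Csp=\log2$ \cite{calderbank1993,blokhuis1993},
Theorem~\ref{thm:upper} gives $\Ceo\leq\log2+\varepsilon\log(3/2)$, whereas
$\Ceo\leq\log2$ is known \cite{bunte2013}.
\end{enumerate}

\appendix[Proofs of the Lower Bounds]
The known bounds \eqref{eq:forney} and \eqref{eq:acz} play no role in the proof
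of Theorem~\ref{thm:upper} or of \eqref{eq:bls}. We include their proofs so that
Theorem~\ref{thm:limit} and \eqref{eq:example} can also be checked without
other sources. The first is the usual random-coding argument, and the second
follows \cite[Section~VI]{bunte2014}.

To prove \eqref{eq:forney}, denote its RHS by $F$. We may assume $F>0$. Let
$0<R<R'<F$, and draw $M=\lceil e^{nR}\rceil$ codewords with all symbols
independent and distributed according to $P$. Given the output $\bfY$, each of
the $M-1\leq e^{nR}$ codewords that were not sent can produce $\bfY$ with
probability
\begin{equation}
Q=\prod_{j=1}^n P\bigl(\set{X}(Y^{(j)})\bigr).
\end{equation}
By the union bound, the erasure probability averaged over the code is at most
\begin{equation}
\Pr\bigl(Q>e^{-nR'}\bigr)+e^{-n(R'-R)}.
\end{equation}
This tends to zero because $-n^{-1}\log Q$ converges to $F$ in probability. For
each $n$ some code is at least as good as the average, so $\Ceo\geq R$, and
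\eqref{eq:forney} follows.

To prove \eqref{eq:acz}, fix a support and $\delta>0$. Choose a Sperner code for
this support with blocklength $\ell$, with $L$ codewords, and with
$\ell^{-1}\log L\geq\Csp-\delta$. Let $W$ be any $\varepsilon$-noise channel of
this support, and apply \eqref{eq:forney} to the DMC $W^\ell$ with $P$ uniform
on the code. With probability at least $(1-\varepsilon)^\ell$ the output is the
transmitted codeword, in which case \eqref{eq:sperner_code} makes the logarithm
in \eqref{eq:forney} equal to $\log L$. Otherwise the logarithm is nonnegative.
A code of blocklength $n$ for $W^\ell$ can be used on $W$ with blocklength
$n\ell$, and the remaining blocklengths are reached by appending fewer than
$\ell$ fixed symbols. Consequently,
\begin{equation}
\Ceo\geq(1-\varepsilon)^\ell\,\frac{\log L}{\ell}
\geq(1-\varepsilon)^\ell(\Csp-\delta).
\end{equation}
Since $\ell$ depends only on $\delta$ and the support, letting
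$\varepsilon\to0$ and then $\delta\to0$ gives \eqref{eq:acz}, uniformly in
$W$.\qed

\end{document}
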